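\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathsf}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\mathrm{Aut}^{\mathrm{o}}}

\title{The classification of Hermitian manifolds with parallel Bismut torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

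\begin{document}

\begin{abstract}
We classify the Hermitian manifolds whose Bismut connection has parallel torsion, in every dimension. Locally, they are the abelian principal bundles, with curvature of an explicit form, over products of three kinds of blocks: K\"ahler manifolds, twistor spaces of positive quaternionic K\"ahler manifolds, and a family of homogeneous spaces that interpolates between flag manifolds and complex simple Lie groups. We then describe the complete, simply-connected ones. In particular, we obtain the full list of complete, simply-connected Bismut--Ambrose--Singer manifolds, which contains new examples from complex dimension five onwards.
\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the Hermitian manifolds whose Bismut connection has parallel torsion (\emph{BTP manifolds}), and in particular those whose Bismut curvature is parallel as well (\emph{Bismut--Ambrose--Singer}, or \emph{BAS}, manifolds).

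\smallskip

A Hermitian manifold carries exactly one Hermitian connection with totally skew-symmetric torsion \cite{Bi}. Asking this torsion to be parallel weakens the K\"ahler condition enough to include Vaisman manifolds, Calabi--Eckmann manifolds and complex semisimple Lie groups. Within this class, BAS manifolds play the role that symmetric spaces play in K\"ahler geometry. The problem of classifying them was raised by Ni and Zheng \cite{NZ}.

The closest earlier work is that of Barbaro and Pediconi \cite{BP}. They call a complete, simply-connected BAS manifold \emph{reduced} if no non-zero holomorphic Killing field is invariant under the identity component $\Aut(M)$ of its group of holomorphic isometries. They prove that dividing by the connected centre of $\Aut(M)$ always gives a principal bundle over a reduced manifold, the \emph{canonical reduction}. They also classify the simply-connected BAS manifolds which are compact, homogeneous under a semisimple group of non-compact type, or nilpotent Lie groups. In general, the reduced manifolds remained undetermined. For BTP manifolds, classification results are available in complex dimension three \cite{ZZ1,ZZ2}, for pluriclosed metrics \cite{BPT}, for compact Chern flat manifolds \cite{PZ}, for large classes of invariant metrics on compact homogeneous spaces \cite{PZ,La}, for holonomy $\ms{Sp}(m)\ms U(1)$ \cite{Al}, and for complex-irreducible holonomy \cite{Ni}. None of these assumptions is made below.

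\smallskip

Our list involves a family of spaces which, to our knowledge, has not appeared in this context. Let $\ms G/\ms H$ be a flag manifold of a compact simple Lie group, with an invariant complex structure, and let $\ms K$ be a connected semisimple normal subgroup of $\ms H$. There is a natural homogeneous holomorphic principal bundle $\mc Y\to\ms G/\ms H$ whose structure group has Lie algebra $\mf k^\C$. We show that $\mc Y$ has a natural BAS metric, and we call it a \emph{framed flag manifold} (see Section \ref{sect:framed}). For trivial $\ms K$ it is the flag manifold with its normal metric, and for $\ms K=\ms H=\ms G$ it is the complex simple Lie group $\ms G^\C$. The smallest intermediate case is the complement of the Segre threefold in $\mathbb{CP}^5$.

A \emph{block} is a Hermitian manifold of one of the following three types. Each type comes with a space of closed $(1,1)$-forms, called \emph{admissible}.
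\begin{itemize}
\item[$i)$] A K\"ahler manifold, with the constant multiples of its K\"ahler form.
\item[$ii)$] A manifold of \emph{twistor type}, with the constant multiples of its K\"ahler--Einstein form. Locally, this is the twistor space of a quaternionic K\"ahler manifold of positive scalar curvature, with the integrable complex structure and the nearly K\"ahler metric (see Section \ref{sect:twistor}).
\item[$iii)$] An open subset of a framed flag manifold, with the pull-backs of the closed invariant $2$-forms of $\ms G/\ms H$.
\end{itemize}
On a product of blocks $(B,\check J,\check g)$, the admissible forms are the sums of admissible forms of the factors. Let $\mf f$ be a Euclidean vector space, and let $F$ be an $\mf f$-valued $2$-form on $B$ with admissible components. An \emph{abelian extension} of $B$ is a principal bundle over $B$, whose structure group is abelian with Lie algebra $\mf f$, endowed with a connection form $\theta$ and a metric $g$ such that
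\begin{equation}\label{eq:ext}
\dd\theta=F\,,\qquad g=\check g+|\theta|^2\,.
\end{equation}
The distribution $\ker\theta$ inherits the complex structure $\check J$. If $\mf f$ is a Hermitian vector space, we extend $\check J$ by the complex structure of $\mf f$ and speak of a \emph{Hermitian} abelian extension.

\smallskip

Our first result solves the classification problem for BAS manifolds.

\begin{thmint}\label{thm:A}
The complete, simply-connected BAS manifolds are exactly the Hermitian abelian extensions, with curvature $F$ and structure group $\mf f/\Gamma$, of products
$$
B=B_1\times\dots\times B_r
$$
of simply-connected Hermitian symmetric spaces and framed flag manifolds. Here $F$ is any admissible $\mf f$-valued form whose group of periods $\Gamma\coloneqq\{\int_cF:c\in H_2(B,\mathbb Z)\}\subset\mf f$ is discrete. The bundle can be chosen to be the canonical reduction, and the reduced BAS manifolds are exactly the products $B$.
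\end{thmint}

Flat factors are allowed, and the extension exists and is unique for every such pair $(B,F)$. Thus Theorem \ref{thm:A} identifies both the base and the bundle in \cite[Theorem A]{BP}. It also shows that the three geometries studied there do not account for all reduced manifolds (see Remark \ref{rem:new}).

\smallskip

Our second result drops every assumption on the curvature, as well as completeness.

\begin{thmint}\label{thm:B}
A Hermitian manifold has parallel Bismut torsion if and only if it is locally holomorphically isometric to a Hermitian abelian extension of a product of blocks.
\end{thmint}

This fibration need not exist globally, as the product of a line and an irregular Sasaki sphere shows. To state the global result, let $\mf e$ be a Euclidean vector space. An \emph{elementary space with fibre $\mf e$} is a complete, simply-connected Riemannian manifold $P$, with an $\mf e$-valued $1$-form $\theta$ and a complex structure on $\ker\theta$, which is locally an abelian extension of a single block of a fixed type, and for which the values of $\dd\theta$ span $\mf e$. The vertical fields generate an isometric action of $\mf e$ on $P$. According to the type of the block, $P$ is one of the following (see Remark \ref{rem:elem}):
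\begin{itemize}
\item[$i)$] a K\"ahler manifold or, up to scaling, a Sasaki manifold;
\item[$ii)$] a compact twistor space or, up to constant rescalings of parallel distributions, a locally $3$-Sasaki manifold;
\item[$iii)$] a homogeneous abelian principal bundle over a framed flag manifold.
\end{itemize}

\begin{thmint}\label{thm:C}
A complete, simply-connected Hermitian manifold has parallel Bismut torsion if and only if it is holomorphically isometric to a quotient
$$
(\mf f\times P_1\times\dots\times P_r)\big/(\mf e_1\times\dots\times\mf e_r)\,.
$$
Here $\mf f$ is a Hermitian vector space, the $\mf e_i\subset\mf f$ are real subspaces, $(P_i,\theta_i)$ is an elementary space with fibre $\mf e_i$, and the action
$$
(e_1,\dots,e_r)\cdot(x,p_1,\dots,p_r)=\big(x-\textstyle\sum_ie_i,\ e_1\cdot p_1,\dots,e_r\cdot p_r\big)
$$
is free and proper modulo its kernel. The Hermitian structure is defined as in \eqref{eq:ext} by the form $\theta=\dd x+\sum_i\theta_i$ and by the transverse Hermitian structures of the $P_i$.
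\end{thmint}

The K\"ahler, Sasaki and quaternionic K\"ahler ingredients in Theorems \ref{thm:B} and \ref{thm:C} are arbitrary, and we make no attempt to classify them further.

\smallskip

The proof begins by averaging the curvature over the holonomy group, an idea that goes back to Cleyton and Swann \cite{CS}. The constructions of Nomizu \cite{No} and Kostant \cite{Ko} then give a Lie algebra with an invariant, possibly indefinite, scalar product, whose complexification contains two conjugate isotropic subalgebras. Data of this kind, close to Manin triples, occur in $N=2$ coset models \cite{Ge,FS}. Related structure results are Delorme's classification of reductive Manin triples \cite{De} and Storm's theory of naturally reductive spaces \cite{St}, but our argument is independent of both. Its main new step is Lemma \ref{lem:key}, a positivity property of root spaces, which rules out all the unwanted ideals at once. To return from algebra to geometry, we use submersion and splitting arguments of the kind developed by Cleyton, Moroianu and Semmelmann \cite{CMS}.

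\smallskip

Section \ref{sect:prel} fixes the notation and introduces the algebraic setting. Section \ref{sect:blocks} constructs the blocks and their extensions. Section \ref{sect:pairs} contains the algebraic classification. Theorem \ref{thm:B} is proved in Section \ref{sect:local}, and Theorems \ref{thm:A} and \ref{thm:C} in Section \ref{sect:global}.

\section{Preliminaries}\label{sect:prel}

\subsection{Parallel Bismut torsion}

All manifolds are connected. Let $(M,J,g)$ be Hermitian, with Levi-Civita connection $D$ and Bismut connection $\nabla=D+\frac12T$. We regard $T$ both as a $3$-form and as a vector-valued $2$-form, and we set $T_X\coloneqq T(X,\cdot)$. A skew-symmetric endomorphism $A$ is identified with the form $g(A\cdot,\cdot)$, and $A\cdot\tau$ denotes its action on a tensor $\tau$ as a derivation. Our convention for the curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

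If an almost Hermitian structure is preserved by a connection with skew-symmetric torsion, then it is integrable if and only if the torsion has type $(2,1)+(1,2)$. In that case the connection is the Bismut connection \cite{FI}. When $\nabla T=0$, the curvature satisfies (see, \emph{e.g.}, \cite{CMS})
\begin{equation}\label{eq:bianchi}
\underset{X,Y,Z}{\mf S}R(X,Y)Z=\underset{X,Y,Z}{\mf S}T(T(X,Y),Z)\,,\qquad g(R(X,Y)Z,W)=g(R(Z,W)X,Y)\,.
\end{equation}
If $\eta$, $\Phi$ and $U$ are a parallel $1$-form, $2$-form and vector field, then the definition of torsion gives
\begin{equation}\label{eq:par}
\dd\eta=\eta\circ T\,,\qquad \dd\Phi=\Phi\cdot T\,,\qquad \mc L_U\tau=\nabla_U\tau-T_U\cdot\tau\,.
\end{equation}

An \emph{algebraic curvature tensor} is a tensor with the symmetries of a Riemannian curvature tensor. The following fact is classical.

\begin{lemma}\label{lem:split}
Let $K$ be an algebraic curvature tensor on an orthogonal sum $V_1+\dots+V_k$, whose values $K(X,Y)$ preserve each summand. Then $K(V_i,V_j)=0$ and $K(V_i,V_i)V_j=0$ for $i\neq j$.
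\end{lemma}

\begin{proof}
The first identity follows from the pair symmetry, and the second one then follows from the Bianchi identity.
\end{proof}

\subsection{Models and Hermitian pairs}

A \emph{model} is a Hermitian vector space $(\mf m,J,g)$ together with a $3$-form $T$ of type $(2,1)+(1,2)$ and a map $R:\Lambda^2\mf m\to\mf{so}(\mf m)$, such that \eqref{eq:bianchi} holds and every $R(X,Y)$ annihilates $J$, $T$ and $R$. Each tangent space of a BAS manifold is a model. An isomorphism between the models of two BAS manifolds is the differential of a local holomorphic isometry, and of a global one if both manifolds are complete and simply-connected \cite[Ch.~VI, Theorems 7.4 and 7.8]{KN}.

\begin{definition}
A \emph{Hermitian pair} $(\mf l,Q,\mf u,J)$ consists of:
\begin{itemize}
\item[$i)$] a real Lie algebra $\mf l$ with a non-degenerate, invariant, symmetric bilinear form $Q$;
\item[$ii)$] a subalgebra $\mf u$, acting on $\mf l$ by skew-symmetric maps for some Euclidean product, such that $Q$ is positive definite on $\mf m\coloneqq\mf u^\perp$, so that $\mf l=\mf u+\mf m$;
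\item[$iii)$] an orthogonal $\mf u$-invariant complex structure $J$ on $\mf m$, whose $(\pm i)$-eigenspaces $\mf m^\pm$ are subalgebras of $\mf l^\C$.
\end{itemize}
The pair is \emph{effective} if $\mf u$ acts faithfully on $\mf m$.
\end{definition}

We extend $Q$ complex bilinearly, and $\perp$ always refers to $Q$. Note that $\mf m^+$ is isotropic, and that it is an ideal of the subalgebra
$$
\mf q\coloneqq\mf u^\C+\mf m^+=(\mf m^+)^\perp\,.
$$
The next lemma is the Hermitian form of the constructions in \cite{No,Ko}; compare \cite[Sections 3 and 4]{BP}.

\begin{lemma}\label{lem:nomizu}
The formulas $g=Q|_{\mf m}$, $T(X,Y)=-[X,Y]_{\mf m}$ and $R(X,Y)=-\ad[X,Y]_{\mf u}$ give a one-to-one correspondence between effective Hermitian pairs and models, which identifies their automorphism groups.
\end{lemma}

\begin{proof}
Given a model, let $\mf u$ be the span of the endomorphisms $R(X,Y)$. On $\mf l\coloneqq\mf u+\mf m$, extend the commutator of $\mf u$ by $[A,X]=AX$ and $[X,Y]=-R(X,Y)-T(X,Y)$. The Jacobi identity reduces to \eqref{eq:bianchi} and to $\mf S\,R(T(X,Y),Z)=0$. By the pair symmetry, the latter says that the values of $R$ annihilate $T$. Set $Q|_{\mf m}=g$, $Q(\mf u,\mf m)=0$ and $Q(A,R(X,Y))=-g(AX,Y)$. This form is well defined and symmetric by the pair symmetry, and it is non-degenerate and invariant by construction. The pair symmetry also gives $R(\mf m^+,\mf m^+)=0$, while $T(\mf m^+,\mf m^+)\subset\mf m^+$ because of the type of $T$. Hence $\mf m^\pm$ are subalgebras.

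Conversely, an effective pair clearly defines a model. It is recovered from this model, because an element of $\mf u$ orthogonal to $[\mf m,\mf m]_{\mf u}$ acts trivially on $\mf m$, so that $[\mf m,\mf m]_{\mf u}=\mf u$.
\end{proof}

Standard facts about semisimple Lie algebras, for which we refer to \cite{Kn}, will be used freely.

\section{The blocks and their abelian extensions}\label{sect:blocks}

In this section we show that all the manifolds in our list have parallel Bismut torsion.

\subsection{Framed flag manifolds}\label{sect:framed}

Let $\ms G$ be a compact, simply-connected, simple Lie group. Fix an invariant scalar product $\langle\cdot,\cdot\rangle$ on $\mf g$ and extend it complex bilinearly. Choose a parabolic subalgebra $\mf h^\C+\mf n^+$ of $\mf g^\C$, with $\mf h\subset\mf g$ and nilradical $\mf n^+$, and let $\mf n^-$ be the conjugate of $\mf n^+$. Choose also a splitting into ideals
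$$
\mf h=\mf k\oplus\mf h'\,,\qquad\text{with $\mf k$ semisimple or zero, and $\mf h'\neq\mf g$}\,.
$$
The connected subgroup $\ms S\subset\ms G^\C$ with Lie algebra $\mf h'^{\,\C}+\mf n^-$ is closed, and it is normalised by $\ms H$ and by $\ms K^\C$. We consider the simply-connected complex manifold
$$
\mc Y\coloneqq\ms G^\C/\ms S\,.
$$
The group $\ms G\times\ms K^\C$ acts on it by $(a,k)\cdot x\ms S=axk^{-1}\ms S$. The action is transitive, because $\ms G$ is transitive on the flag manifold $\ms G^\C/\ms K^\C\ms S=\ms G/\ms H$. If $(a,k)$ fixes the origin $o$, then $a\in\ms H$, and $(a,k)$ acts on $T_o\mc Y\simeq\mf k^\C+\mf n^+$ as $\mathrm{Ad}(a)$. Therefore the Hermitian norm $|Z|^2=2\langle Z,\bar Z\rangle$ on $T_o\mc Y$ extends to an invariant metric. With this metric, $\mc Y$ is called a \emph{framed flag manifold}.

\begin{proposition}\label{prop:framed}
A framed flag manifold is complete and BAS. The Lie algebra of the automorphism group of its model is $\mf h$, and it annihilates no non-zero vector.
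\end{proposition}

\begin{proof}
Let a subscript $\mf k$ denote the component in $\mf k^\C$. On the real Lie algebra $\mf l\coloneqq\mf g\oplus\mf k^\C$, consider the invariant form $Q\coloneqq\langle\cdot,\cdot\rangle\oplus(-2\operatorname{Re}\langle\cdot,\cdot\rangle)$. The isotropy algebra and its orthogonal complement are
$$
\mf u=\{(A,A_{\mf k}):A\in\mf h\}\,,\qquad\mf m=\{(Z+\bar Z,\bar Z_{\mf k}):Z\in\mf k^\C+\mf n^+\}\,.
$$
The vector $(Z+\bar Z,\bar Z_{\mf k})$ evaluates to $Z$ at the origin, and its squared $Q$-norm is $2\langle Z,\bar Z\rangle$. So the metric is naturally reductive. The canonical connection of $\mf m$ preserves $g$ and $J$, and has parallel skew-symmetric torsion and parallel curvature \cite[Ch.~X, \S2]{KN}. Hence $\mc Y$ is BAS. It is complete because it is homogeneous.

For later use, we write down the complexified pair. Embedding the second summand by $W\mapsto(W,\bar W)$, we get
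\begin{equation}\label{eq:framed}
\begin{gathered}
\mf l^\C=\mf g^\C\oplus\mf k^\C\oplus\mf k^\C\,,\qquad Q=\langle\cdot,\cdot\rangle\oplus(-\langle\cdot,\cdot\rangle)\oplus(-\langle\cdot,\cdot\rangle)\,,\\
\mf u^\C=\{(A,A_{\mf k},A_{\mf k}):A\in\mf h^\C\}\,,\qquad\mf m^+=\{(Z,0,Z_{\mf k}):Z\in\mf k^\C+\mf n^+\}\,.
\end{gathered}
\end{equation}
This pair is effective, because $\mf g$ is simple and $\mf h'\neq\mf g$. No non-zero vector of $\mf m$ is annihilated by $\mf u\simeq\mf h$, because $\mf h$ has maximal rank in $\mf g$ and $\mf k$ has trivial centre. Since $\mf l$ is semisimple, an infinitesimal automorphism of the pair has the form $\ad(A+X)$, with $A\in\mf u$ and $X\in\mf m$. It preserves $\mf u$, so $[X,\mf u]\subset\mf u\cap\mf m=0$ and $X=0$.
\end{proof}

Each element of the centre $\mf z(\mf h)$ defines an invariant, hence parallel, endomorphism of $T\mc Y$. These endomorphisms commute with each other and annihilate $J$ and $T$. The corresponding $2$-forms are the admissible forms of $\mc Y$.

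\begin{remark}\label{rem:new}
By \eqref{eq:framed}, the bracket $-T$ makes $T^{1,0}_o\mc Y$ into the Lie algebra $\mf k^\C\ltimes\mf n^+$. If $\mf k\neq0$ and $\mf h\neq\mf g$, then $\mf k^\C$ acts non-trivially on $\mf n^+$. For the examples in \cite{BP} and for their products, the same Lie algebra is the direct sum of a semisimple and a solvable ideal. So $\mc Y$ is not among them.
\end{remark}

\begin{example}
Take $\ms G=\ms{SU}(3)$, $\mf h=\mf u(2)$ and $\mf k=\mf{su}(2)$. Then $\mc Y$ is the space of complex $3\times2$ matrices of rank two up to scale, that is, $\mathbb{CP}^5\setminus(\mathbb{CP}^1\times\mathbb{CP}^2)$. It is balanced, since it has no invariant $1$-forms. Its quotients by torsion-free cocompact lattices of $\ms{SL}(2,\C)$ are compact BAS fivefolds fibring over $\mathbb{CP}^2$.
\end{example}

\subsection{Twistor spaces}\label{sect:twistor}

A BTP manifold $B$ is \emph{of twistor type} if there is a parallel, orthogonal, $J$-invariant splitting $TB=\mc V+\mc W$, with $\mc V\neq0$ and $\mc W$ of real rank two, such that at each point
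\begin{equation}\label{eq:twistor}
T=\sigma\wedge\bar\zeta+\bar\sigma\wedge\zeta\,,
\end{equation}
where $\sigma$ is a non-degenerate $(2,0)$-form on $\mc V$ and $\zeta$ is a non-zero $(1,0)$-form on $\mc W$. The parallel endomorphism $\Phi\coloneqq J|_{\mc V}+2J|_{\mc W}$ annihilates $T$. Its multiples are the admissible forms of $B$.

The name is justified by the following result, in which a quaternionic K\"ahler $4$-manifold means a self-dual Einstein manifold.

\begin{theorem}[Alexandrov \cite{Al}]\label{thm:Al}
The twistor space of a quaternionic K\"ahler manifold of positive scalar curvature, with its integrable complex structure and its nearly K\"ahler metric, is of twistor type. Every manifold of twistor type is locally of this form, and globally so, with compact base, if it is complete.
\end{theorem}

Here $\mc W$ is tangent to the twistor fibres. Doubling the metric along $\mc W$ gives the K\"ahler--Einstein metric, whose K\"ahler form is $\Phi$.

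\subsection{Abelian extensions}

Let $B$ be a product of blocks, with Bismut connection $\check\nabla$, torsion $\check T$ and curvature $\check R$. Its admissible forms are parallel, have type $(1,1)$, commute as endomorphisms and annihilate $\check T$. They are closed by \eqref{eq:par}. On an abelian extension $M$, we denote by $\nabla'$ the direct sum of the pull-back of $\check\nabla$ and of the trivial connection on the vertical bundle. Its torsion and curvature are
\begin{equation}\label{eq:prime}
T'=\check T+F\,,\qquad R'=\check R\,.
\end{equation}
Let $\theta^a$ and $F^a$ be the components of $\theta$ and $F$ in an orthonormal basis of $\mf f$. The following computation is a Hermitian variant of those in \cite{CMS}.

\begin{proposition}\label{prop:ext}
A Hermitian abelian extension $M$ of $B$ is a BTP manifold, with
\begin{equation}\label{eq:extTR}
\nabla=\nabla'+\sum_a\theta^a\otimes F^a\,,\qquad T=\check T+\sum_a\theta^a\wedge F^a\,,\qquad R=\check R+\sum_aF^a\otimes F^a\,.
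\end{equation}
It is BAS if and only if $B$ is BAS.
\end{proposition}

\begin{proof}
Define $\nabla$ by the first formula. It preserves $g$ and $J$, and by \eqref{eq:prime} its torsion is the $3$-form in the second formula. This form has type $(2,1)+(1,2)$, so $J$ is integrable and $\nabla$ is the Bismut connection. The tensors $\check T$, $\theta^b$ and $F^b$ are $\nabla'$-parallel and are annihilated by every $F^a$. Hence they are $\nabla$-parallel, and so is $T$. The third formula follows from $\dd\theta^a=F^a$ and $[F^a,F^b]=0$. Being parallel, $F^a$ commutes with the values of $\check R$, and so $F^a\cdot\check R=0$ by the pair symmetry. Thus $\nabla R=\nabla'\check R$, which is the pull-back of $\check\nabla\check R$.
\end{proof}

\section{The structure of Hermitian pairs}\label{sect:pairs}

This section is purely algebraic, and is devoted to the following result.

\begin{theorem}\label{thm:alg}
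Let $(\mf l,Q,\mf u,J)$ be an effective Hermitian pair, let $\ms A$ be the identity component of its automorphism group, and let $\mf f\subset\mf m$ be the subspace fixed by $\ms A$. There is an orthogonal decomposition
$$
\mf m=\mf f+\mf m_1+\dots+\mf m_r
$$
into $J$-invariant and $\ms A$-invariant subspaces, with the following properties.
\begin{itemize}
\item[$i)$] The space $\mf f$ is an abelian subalgebra, and $\ad\mf f$ lies in the Lie algebra of $\ms A$.
\item[$ii)$] We have $[\mf m_i,\mf m_j]=0$ for $i\neq j$, and $[\mf m_i,\mf m_i]\subset\mf u+\mf f+\mf m_i$.
\item[$iii)$] For $X,Y\in\mf m_i$, set $T_i(X,Y)\coloneqq-[X,Y]_{\mf m_i}$ and $R_i(X,Y)\coloneqq-\ad[X,Y]_{\mf u+\mf f}$. Then either $T_i=0$ and $\mf f$ acts on $\mf m_i$ by multiples of $J$, or $(\mf m_i,J,Q,T_i,R_i)$ is the model of a framed flag manifold and $\mf f$ acts on it by elements of $\mf z(\mf h)$.
\end{itemize}
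\end{theorem}

\subsection{A Cartan subalgebra and its roots}\label{sect:cartan}

In this subsection the pair need not be effective. Fix a maximal abelian subalgebra $\mf t$ of the compact Lie algebra $\mf u$. The form $Q$ is non-degenerate on $\mf t$. Let $\mf d\subset\mf m$ be the space of vectors commuting with $\mf t$. It is $J$-invariant. It is also a subalgebra, because $[\mf d,\mf d]$ commutes with $\mf t$ and is orthogonal to $\mf t$. Since $Q|_{\mf d}>0$, the Lie algebra $\mf d$ is compact. We set $\mf d^+\coloneqq\mf d^\C\cap\mf m^+$. The next lemma is essentially the description of complex structures on compact groups given in \cite{Pi}.

\begin{lemma}\label{lem:cartan}
The space $\mf a\coloneqq\{X\in\mf d:[X,\mf d^+]\subset\mf d^+\}$ is a $J$-invariant maximal abelian subalgebra of $\mf d$. The space $\mf c\coloneqq\mf t+\mf a$ is an abelian Cartan subalgebra of $\mf l$.
\end{lemma}

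\begin{proof}
The semisimple element of an $\mf{sl}_2$-triple in $\mf d^\C$ is conjugate to a non-zero element of $i\mf d$, so it is not isotropic. Hence the isotropic subalgebra $\mf d^+$ is solvable. It therefore lies in a Borel subalgebra $\mf a_*^\C+\mf n$, where $\mf a_*\subset\mf d$ is maximal abelian and $\mf n$ is the sum of the positive root spaces. Since $\mf d^+$ is its own orthogonal complement in $\mf d^\C$, it contains $\mf n$. Thus $\mf d^+=(\mf d^+\cap\mf a_*^\C)+\mf n$, which shows that $\mf a_*$ is $J$-invariant and contained in $\mf a$.

If the subalgebra $\mf a$ were larger than $\mf a_*$, then $\mf a^\C$ would contain two opposite root vectors, one of them in $\mf n$. Their bracket is not isotropic but would lie in $\mf d^+$, which is absurd. So $\mf a=\mf a_*$. Finally, $\mf t$ acts semisimply on $\mf l$ with kernel $\mf t+\mf d$, and $\mf a$ acts semisimply on $\mf t+\mf d$ with kernel $\mf c$.
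\end{proof}

Set $\mf a^\pm\coloneqq\mf a^\C\cap\mf m^\pm$. For a linear form $\alpha$ on $\mf c^\C$, let $\mf l^\alpha\subset\mf l^\C$ be the \emph{generalised} weight space. The non-zero weights are called \emph{roots}, and the sum of their spaces is $(\mf c^\perp)^\C$. Define
$$
h(x,y)\coloneqq Q(x,\bar y)\,,\qquad\alpha^*(C)\coloneqq-\overline{\alpha(\bar C)}\,.
$$
The Hermitian form $h$ is non-degenerate, and $h(\mf l^\alpha,\mf l^\beta)=0$ unless $\beta=\alpha^*$. We call $\alpha$ \emph{imaginary} if $\alpha^*=\alpha$. Note that $\alpha^*$ vanishes on $\mf a^\pm$ if and only if $\alpha$ vanishes on $\mf a^\mp$.

\begin{lemma}\label{lem:key}
If a root $\alpha$ vanishes neither on $\mf a^+$ nor on $\mf a^-$, then $h$ is positive definite on $\mf l^\alpha$. In particular, $\alpha$ is imaginary.
\end{lemma}

\begin{proof}
Suppose that $0\neq x\in\mf l^\alpha$ satisfies $h(x,x)\leq0$. Let $V\subset\mf l^\C$ be the weight space of $\mf t$ that contains $x$. It is $h$-non-degenerate and $\mf c$-invariant, and it contains $\mf l^\alpha+\mf l^{\alpha^*}$. The vector $x$ is orthogonal to $\mf t$ and does not lie in $\mf m^\C$. Hence $\alpha|_{\mf t}$ is a root of $\mf u$ and, if $E\in\mf u^\C$ is a root vector for it, then
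$$
V=\C E+(V\cap\mf m^\C)\,,\qquad h(x,E)\neq0\,.
$$
In particular, $E$ has a non-zero component in $\mf l^{\alpha^*}$.

The form $h$ has at most one negative direction on $V$. The subspace $\mf l^\alpha+\mf l^{\alpha^*}$ is non-degenerate and not positive definite, so its $h$-orthogonal complement in $V$ is positive definite. Therefore every weight of $\mf c$ in $V$, other than $\alpha$ and $\alpha^*$, is imaginary. Together with the hypothesis, this shows that a weight of $V$ vanishes on $\mf a^+$ if and only if it vanishes on $\mf a^-$.

Let $V_1$ be the sum of the spaces $\mf l^\beta\subset V$ with $\beta|_{\mf a^+}\neq0$, and let $E_1$ be the component of $E$ in $V_1$. Then $E_1\neq0$, because $\mf l^{\alpha^*}\subset V_1$. For a generic $Z\in\mf a^+$, the projection $V\to V_1$ is a polynomial in $\ad Z$ without constant term. Since $E\in\mf q$, we get $E_1\in[Z,\mf q]\subset\mf m^+$. But $V_1$ has the same description in terms of $\mf a^-$, so $E_1\in\mf m^-$ as well. This contradicts $\mf m^+\cap\mf m^-=0$.
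\end{proof}

\begin{corollary}\label{cor:key}
Let $\pi:\mf l\to\mf g$ be a surjective homomorphism onto a real simple Lie algebra, and let $\mf j\coloneqq(\ker\pi)^\perp$. Assume that $\pi(\mf m^+)=\mf g^\C$. Then all the roots of $\mf g$ with respect to the Cartan subalgebra $\pi(\mf c)$ are imaginary, and $Q$ is positive definite on the non-zero space $\mf j\cap\mf c^\perp$.
\end{corollary}

\begin{proof}
We have $\mf m^+\subset\mf a^++(\mf c^\perp)^\C$, and $\pi$ maps $(\mf c^\perp)^\C$ into the sum of the root spaces of $\mf g^\C$. So $\pi(\mf a^+)=\pi(\mf c)^\C$, and the same holds for $\mf a^-$ by conjugation. Hence Lemma \ref{lem:key} applies to $\beta\circ\pi$ for every root $\beta$ of $\mf g$. Since $\mf j\simeq\mf g^*$ as an $\mf l$-module, these are exactly the weights of $\mf c$ on $(\mf j\cap\mf c^\perp)^\C$.
\end{proof}

\subsection{The ideals of an effective pair}

\begin{proposition}\label{prop:ideals}
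If the pair is effective, then $\mf l$ is an orthogonal direct sum of ideals
$$
\mf l=\mf s\oplus\mf g_1\oplus\dots\oplus\mf g_s\oplus\mf r
$$
with the following properties.
\begin{itemize}
\item[$i)$] The ideal $\mf r$ is solvable.
\item[$ii)$] Each $\mf g_j$ is simple. Either it is compact and $Q|_{\mf g_j}>0$, or it is non-compact of Hermitian type. In the latter case, $\mf u$ projects onto a maximal compact subalgebra of $\mf g_j$, on which $Q$ is negative definite.
\item[$iii)$] The ideal $\mf s$ is semisimple or zero, and $\mf s^\C=\mf s'\oplus\mf s''$ is the sum of two conjugate ideals with $\mf s'\perp\mf m^+$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\pi:\mf l\to\mf g$ and $\mf j$ be as in Corollary \ref{cor:key}, without any assumption on $\pi(\mf m^+)$. Then $\mf j$ is a minimal ideal. Hence either it is isotropic, or $\mf l=\mf j\oplus\ker\pi$ and we may identify $\mf j$ with $\mf g$. We make three remarks.
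\begin{itemize}
\item The subalgebra $\pi(\mf u)$ lies in a maximal compact subalgebra of $\mf g$.
\item The annihilator of $\pi(\mf u)$ in $\mf j\simeq\mf g^*$ is $\mf j\cap\mf m$, which is positive definite.
\item We have $\pi(\mf m^+)\neq0$. Otherwise $\mf j$ would be contained in $\mf u$, and would act trivially on $\mf m$.
\end{itemize}

\emph{The ideal $\mf j$ is neither isotropic nor negative definite.} If it were, then $\mf j\cap\mf m=0$ and so $\pi(\mf u)=\mf g$. Thus $\mf g$ would be compact, and $\pi(\mf m^+)$ would be a non-zero ideal of the simple Lie algebra $\mf g^\C$. This contradicts Corollary \ref{cor:key}.

\emph{Assume that $\mf j=\mf g$ is non-compact and that $\mf g^\C$ is simple.} Then $Q|_{\mf g}$ is a multiple of the Killing form. Take a Cartan decomposition $\mf g=\mf h+\mf b$ with $\pi(\mf u)\subset\mf h$. As $\mf b\subset\mf j\cap\mf m$, the multiple is positive. So $Q|_{\mf h}<0$, which forces $\pi(\mf u)=\mf h$. Suppose that $\mf g$ is not of Hermitian type. Then $\mf h$ is semisimple and $\mf b^\C$ is an irreducible $\mf h$-module. The subalgebra $\pi(\mf q)$ contains $\mf h^\C$ properly, because $\mf q+\bar{\mf q}=\mf l^\C$. Hence $\pi(\mf q)=\mf g^\C$, and its non-zero ideal $\pi(\mf m^+)$ is $\mf g^\C$ too. This contradicts Corollary \ref{cor:key}, since $Q$ is negative definite on the non-zero subspace $[\mf t,\mf h]$ of $\mf j\cap\mf c^\perp$.

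\emph{Assume that $\mf j=\mf g$ is a complex simple Lie algebra, regarded as a real one.} Then $Q|_{\mf g}$ has split signature, so $\mf j\cap\mf m$ has at most half the dimension of $\mf g$. It follows that $\pi(\mf u)$ is a compact real form of $\mf g$. We may then write $\mf g^\C=\pi(\mf u)^\C\otimes(\C\times\C)$, where $\pi(\mf u)^\C$ corresponds to the diagonal of the algebra $\C\times\C$. The subalgebra $\pi(\mf m^+)$ is normalised by $\pi(\mf u)$, so it equals $\pi(\mf u)^\C\otimes L$ for some non-zero subalgebra $L\subset\C\times\C$. The diagonal is excluded, because $\pi(\mf u+\mf m)=\mf g$. The whole of $\C\times\C$ is excluded by Corollary \ref{cor:key}, because a Cartan subalgebra of $\mf g$ is a complex subspace and so has non-imaginary roots. Therefore $\pi(\mf m^+)$ is one of the two simple ideals of $\mf g^\C$, and the other one is orthogonal to $\mf m^+$.

To conclude, note that the simple ideals of $\mf l$ are non-degenerate and mutually orthogonal. Let $\mf s$ be the sum of those of complex type, let $\mf g_1,\dots,\mf g_s$ be the others, and let $\mf r$ be the orthogonal complement of all of them. If $\mf r$ were not solvable, it would have a simple quotient. The corresponding ideal $\mf j\subset\mf r$ would be isotropic or simple, and both are impossible.
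\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}

We use the notation of Proposition \ref{prop:ideals}, set $\mf l^\circ\coloneqq\mf s^\perp$, and argue in four steps.

\smallskip

\noindent\emph{Step 1: Removing the complex ideals.}

Write $X=X^\circ+X'+X''$ according to $\mf l^\C=(\mf l^\circ)^\C\oplus\mf s'\oplus\mf s''$. Since $\mf s'\perp\mf m^+$, we have $\mf s'\subset\mf q$ and $\mf m^+\subset(\mf l^\circ)^\C\oplus\mf s''$. So the homomorphism $\mf q\to\mf q/\mf m^+=\mf u^\C$ maps $\mf s'$ isomorphically onto an ideal $\mf k^\C$, where $\mf k$ is a semisimple ideal of $\mf u$. For $X\in\mf k^\C$, the element of $\mf s'$ that is congruent to $X$ modulo $\mf m^+$ can only be $X'$. Using conjugation, we conclude that $X\mapsto X'$ and $X\mapsto X''$ are isomorphisms from $\mf k^\C$ onto $\mf s'$ and $\mf s''$, and that
\begin{equation}\label{eq:kpm}
X^\circ+X''\in\mf m^+\,,\qquad X^\circ+X'\in\mf m^-\qquad\text{for all }X\in\mf k^\C\,.
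\end{equation}
As $\mf m^\pm$ are isotropic and $Q|_{\mf m}>0$, it follows that
\begin{equation}\label{eq:kQ}
Q(X',X')=Q(X'',X'')=-Q(X^\circ,X^\circ)\,,\qquad Q(X^\circ,X^\circ)>0\qquad\text{for all }0\neq X\in\mf k\,.
\end{equation}
Let $\mf u'$ be the ideal of $\mf u$ complementary to $\mf k$. Its projection to $\mf s$ is central, so $\mf u'\subset\mf l^\circ$. By \eqref{eq:kQ}, the projection $\mf u^\circ=\mf k^\circ\oplus\mf u'$ of $\mf u$ to $\mf l^\circ$ is non-degenerate. Its orthogonal complement in $\mf l^\circ$ is $\mf m^\circ\coloneqq\mf m\cap\mf l^\circ$.

The vectors in \eqref{eq:kpm} span the complexification of a $J$-invariant subspace $\mf m_{\mf k}\subset\mf m$. This subspace projects isomorphically onto $\mf s$ and is orthogonal to $\mf m^\circ$. So $\mf m=\mf m_{\mf k}+\mf m^\circ$, and $\mf m^\circ$ is $J$-invariant. Thus $(\mf l^\circ,Q,\mf u^\circ,J)$ is a Hermitian pair, possibly not effective.

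\smallskip

\noindent\emph{Step 2: The structure of $\mf l^\circ$.}

From now on, $\mf c=\mf t+\mf a$ is the Cartan subalgebra of Section \ref{sect:cartan} for the pair $\mf l^\circ$. It is the sum of its intersections with the ideals $\mf g_j$ and $\mf r$.

We claim that $\mf c$ acts on $\mf l^\circ$ semisimply and with imaginary weights. This is clear on the compact ideals. If $\mf g_j$ is of Hermitian type, the projection of $\mf t$ is already a compact Cartan subalgebra of $\mf g_j$, so it equals $\mf c\cap\mf g_j$. Finally, the space $\mf w\coloneqq\mf r\cap\mf c^\perp$ is orthogonal to $\mf t$. It is also orthogonal to the semisimple algebra $[\mf u^\circ,\mf u^\circ]$, whose projection to $\mf r$ vanishes. So $\mf w\subset\mf m^\circ$, and $\mf c$ acts on it by skew-symmetric maps for a Euclidean product. This proves the claim.

An imaginary weight is determined by its restriction to $\mf t^\C+\mf a^+$. Hence every subspace invariant under $\mf t^\C+\mf a^+$ is $\mf c$-invariant. This applies to $(\mf m^\circ)^+$ and to $(\mf u^\circ)^\C+(\mf m^\circ)^+$. Taking conjugates and intersections, we find that $\mf c$ preserves $(\mf m^\circ)^\pm$ and $\mf u^\circ$. In particular,
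\begin{equation}\label{eq:au}
[\mf a,\mf u^\circ]\subset\mf u^\circ\cap\mf m^\circ=0\,.
\end{equation}

Distinct ideals among the $\mf g_j$ and $\mf r$ have no root in common. So each root space of $\mf g_j^\C$, being one-dimensional, lies in one of $(\mf u^\circ)^\C$, $(\mf m^\circ)^+$ and $(\mf m^\circ)^-$. Let $\mf n_j^\pm$ be the sum of those that lie in $(\mf m^\circ)^\pm$, and set $\mf h_j\coloneqq\mf g_j\cap(\mf u^\circ+\mf a)$. Then $\mf g_j^\C=\mf n_j^-+\mf h_j^\C+\mf n_j^+$. The subalgebra $\mf h_j^\C+\mf n_j^+$ contains at least one of any two opposite root spaces, so it is parabolic, with nilradical $\mf n_j^+$. Moreover,
\begin{equation}\label{eq:ua}
\mf u^\circ+\mf a=\mf h_1\oplus\dots\oplus\mf h_s\oplus(\mf c\cap\mf r)\,,
\end{equation}
and $\mf a$ is central in this algebra by \eqref{eq:au}. If $\mf g_j$ is non-compact, then $\mf h_j$ is the projection of $\mf u$, hence a maximal compact subalgebra.

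Similarly, $\mf w$ is $J$-invariant. It splits into orthogonal $J$-invariant subspaces $\mf w_\lambda$, indexed by distinct non-zero real linear forms $\lambda$, such that $C\in\mf c$ acts on $\mf w_\lambda$ as $\lambda(C)J$. We claim that $[\mf w,\mf w]\subset\mf c$. Indeed, $\mf w=[\mf c,\mf w]$ lies in the ideal $\mf n\coloneqq[\mf r,\mf r]$, so $\mf n=\mf w+(\mf n\cap\mf c)$. The elements of $\mf n$ act nilpotently on $\mf r$, and those of $\mf c$ act semisimply, so $\mf n\cap\mf c$ is central. For $X\in\mf w$, the map induced by $\ad X$ on $\mf n/(\mf n\cap\mf c)\simeq\mf w$ is then both nilpotent and skew-symmetric. It vanishes, as claimed. Since $Q([X,Y],C)=Q([C,X],Y)$, we also get $[\mf w_\lambda,\mf w_\mu]=0$ for $\lambda\neq\mu$.

\smallskip

\noindent\emph{Step 3: The summands.}

By \eqref{eq:ua}, we have $\mf k^\circ=\bigoplus_j\mf k_j$, where $\mf k_j$ is a semisimple ideal of $\mf h_j$ or zero. By \eqref{eq:kQ} and Proposition \ref{prop:ideals}, $\mf k_j=0$ when $\mf g_j$ is non-compact. Let $\mf s=\bigoplus_j\mf s_j$ be the corresponding splitting, and define
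$$
\mf l_j\coloneqq\mf g_j\oplus\mf s_j\,,\qquad\mf u_j\coloneqq\mf l_j\cap(\mf u+\mf a)\,,\qquad\mf m_j\coloneqq\mf l_j\cap\mf u_j^\perp\,.
$$
Then $\mf u+\mf a=\bigoplus_j\mf u_j\oplus(\mf c\cap\mf r)$, and we have the orthogonal, $J$-invariant decomposition
\begin{equation}\label{eq:dec}
\mf m=\mf a+\sum_j\mf m_j+\sum_\lambda\mf w_\lambda\,.
\end{equation}
If $\mf g_j$ is compact, comparing \eqref{eq:kpm} and \eqref{eq:kQ} with \eqref{eq:framed} shows that $(\mf l_j,Q,\mf u_j,J)$ is the pair of a framed flag manifold. (The case $\mf h_j=\mf g_j$, $\mf k_j=0$ cannot occur, since $\mf g_j$ would lie in $\mf u$.) If $\mf g_j$ is non-compact, it is the pair of an irreducible Hermitian symmetric space. In both cases $\mf a$ acts on $\mf m_j$ through $\mf z(\mf h_j)$, which in the second case acts by multiples of $J$. Thus $i)$, $ii)$ and $iii)$ hold for \eqref{eq:dec}, with $\mf a$ in place of $\mf f$.

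\smallskip

\noindent\emph{Step 4: The action of $\ms A$.}

Being connected, $\ms A$ preserves each simple ideal of $\mf l$. Hence it preserves $\mf r$, each $\mf l_j$ and the pair $\mf l^\circ$. By Lemma \ref{lem:cartan} and Step 2, $\mf a$ is the set of those $X\in\mf m^\circ$ which commute with $\mf u^\circ$ and normalise $(\mf m^\circ)^+$. So $\ms A$ preserves $\mf a$, and therefore also $\mf w$ and each $\mf m_j$. It preserves the centre of $\mf u^\circ+\mf a$, and by connectedness it fixes each of the finitely many weights of this centre on $\mf l^\circ$. This has two consequences. First, $\ms A$ preserves each $\mf w_\lambda$. Second, $\varphi U-U$ is central in $\mf l$ for all $\varphi\in\ms A$ and $U\in\mf a$.

Let $\mf a_0\subset\mf a$ be the subspace of the elements that are central in $\mf l$, and let $\mf a_1\coloneqq\mf a\cap\mf a_0^\perp$. The group $\ms A$ preserves $\mf a_0$ and $\mf a_1$, so by the second consequence it fixes $\mf a_1+J\mf a_1$ pointwise. The orthogonal complement of this space in $\mf a$ is the central ideal $\mf w_0\coloneqq\mf a_0\cap J\mf a_0$, which splits off from $\mf l$ as an orthogonal direct summand. The Lie algebra of $\ms A$ contains $\ad(\mf u+\mf a)$ and the unitary algebra of $\mf w_0$. Hence $\ms A$ fixes no non-zero vector in $\mf m_j$, $\mf w_\lambda$ or $\mf w_0$, and so $\mf f=\mf a_1+J\mf a_1$. The theorem follows by taking the non-zero spaces $\mf m_j$, $\mf w_\lambda$ and $\mf w_0$ as the summands. \qed

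\section{The local classification}\label{sect:local}

In this section we prove Theorem \ref{thm:B}. We first show that the model of a framed flag manifold is rigid, apart from two exceptions.

\begin{proposition}\label{prop:rigid}
Let $B$ be a simply-connected BTP manifold. Assume that $\bar R$ is a parallel tensor on $B$ such that $(T_pB,J,g,T,\bar R)$ is the model of a framed flag manifold $\mc Y$. Then $B$ is locally a block, whose type depends only on $\mc Y$, and the elements of $\mf z(\mf h)$ extend to admissible forms.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:framed}, the holonomy algebra of $B$ lies in $\mf h$. Both $R$ and $\bar R$ satisfy \eqref{eq:bianchi}. So the value of $R-\bar R$ at any point, transported to $p$, is an algebraic curvature tensor on $\mf m=T_pB$ with values in $\mf h$. If zero is the only such tensor, then $R=\bar R$. In this case $B$ is BAS and locally isomorphic to $\mc Y$, and we are done.

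Assume now that there is an algebraic curvature tensor $K\neq0$ with values in $\mf h$. As an $\mf h$-module, $\mf m$ is the orthogonal sum $\mf b+\mf k+J\mf k$, where $\mf b$ is the orthogonal complement of $\mf h$ in $\mf g$. Refine this sum into real irreducible modules. By Lemma \ref{lem:split}, one of them, say $V$, satisfies
$$
0\neq K(V,V)\subset\mf i\coloneqq\{A\in\mf h:AV^\perp=0\}\,.
$$
Since $\mf i$ is an ideal of $\mf h$, we have $V=\mf i\,\mf m$. In particular $V$ is $J$-invariant, and so $V\subset\mf b$. We write $\mf b=V+W$ as an orthogonal sum.

The module $V$ is irreducible under $\mf i$. To see this, split $V$ into irreducible $\mf i$-modules and apply Lemma \ref{lem:split} again. For one of them, say $V_1$, the ideal $\mf i_1\coloneqq\{A\in\mf i:AV_1^\perp=0\}$ of $\mf i$ is non-zero. It is also an ideal of the compact algebra $\mf h$. So $\mf i_1V\subset V_1$ is a non-zero $\mf h$-submodule of $V$, which gives $V_1=V$.

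Let $\mf j$ be the centraliser of $\mf i$ in $\mf g$. Then $\mf j=(\mf j\cap\mf h)+W$, and $\mf j\cap\mf h$ contains $\mf z(\mf h)+\mf k$. The subalgebra $\mf i+\mf j=\mf h+W$ is the orthogonal complement of $V$ in $\mf g$. It acts faithfully on $V$, because the kernel is a proper ideal of $\mf g$. Hence $\mf j$ embeds into the Lie algebra of skew-symmetric endomorphisms of $V$ that commute with $\mf i$. By Schur's Lemma, this algebra is either $\R J$ or a copy of $\mf{sp}(1)$ containing $J$. The elements of $\mf j\cap\mf h$ commute with $J$, and $\mf z(\mf h)\neq0$ because $\mf b\neq0$. It follows that
$$
\mf j\cap\mf h=\mf z(\mf h)=\R Z\,,\qquad Z|_V=J\,,\qquad\mf k=0\,.
$$

If $W=0$, then $Z$ acts as $J$ on $\mf m$. A $3$-form annihilated by $J$ is zero, so $B$ is K\"ahler and $\mf z(\mf h)$ is spanned by its K\"ahler form.

If $W\neq0$, then $\mf j=\mf{sp}(1)$ and $\dim W=2$. The element $Z$ acts on $W$ as $2\varepsilon J$, with $\varepsilon=\pm1$, and each non-zero element of $W$ acts invertibly on $V$. In particular $T\neq0$. Since $Z\cdot T=0$, the only non-zero components of $T$ are the one on $V^+\times V^+\times W^{-\varepsilon}$ and its conjugate, where the superscripts denote the eigenspaces of $J$. As $T$ has no $(3,0)$-part, $\varepsilon=1$. So $T$ has the form \eqref{eq:twistor}, with $\sigma$ non-degenerate. The splitting $V+W$ is invariant under the holonomy. Hence $B$ is of twistor type, and $Z$ extends to $\Phi$.
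\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
One implication is Proposition \ref{prop:ext}. For the other one, let $M$ be a BTP manifold, which we may assume to be simply-connected. Fix $p\in M$ and set $\mf m\coloneqq T_pM$.

The closure of the holonomy group at $p$ is a compact connected group which preserves $g$, $J$ and $T$. Let $\bar R$ be the average of $R_p$ over this group. Then $\bar R$ is invariant under the group, takes values in its Lie algebra, and satisfies \eqref{eq:bianchi}. Therefore $(\mf m,J,g,T,\bar R)$ is a model. We apply Theorem \ref{thm:alg} to the corresponding pair. The holonomy group lies in $\ms A$, so every $\ms A$-invariant object extends to a parallel one. This gives a parallel splitting
\begin{equation}\label{eq:TM}
TM=\mf f+\mc M_1+\dots+\mc M_r\,,
\end{equation}
in which $\mf f$ is now a $J$-invariant space of parallel vector fields, together with parallel tensors $T_i$ and $R_i$ on $\mc M_i$. Let $\theta$ be the parallel $\mf f$-valued $1$-form given by the orthogonal projection onto $\mf f$.

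For $U\in\mf f$, the endomorphism $T_U=-\ad U$ lies in the Lie algebra of $\ms A$. By \eqref{eq:par}, the flow of $U$ preserves all the parallel objects above, as well as $g$, $J$, $T$ and hence $\nabla$. In particular, the fields in $\mf f$ commute. Again by \eqref{eq:par}, the form $F\coloneqq\dd\theta$ is parallel and satisfies $g(F(X,Y),U)=g(T_UX,Y)$. So $F=\sum_iF_i$, where $F_i$ is a form on $\mc M_i$.

Let $B$ be a local leaf space of $\mf f$. It inherits an almost Hermitian structure $(\check J,\check g)$, and the objects $\mc M_i$, $T_i$, $R_i$ and $F_i$ descend to it. If $X$ and $Y$ are horizontal and $\mf f$-invariant, then so is $\nabla_XY$. This defines a connection $\check\nabla$ on $B$ for which all these objects are parallel. Its torsion is the horizontal part of $T$, which is $\sum_iT_i$ by property $ii)$ of Theorem \ref{thm:alg}. Hence $B$ is Hermitian and $\check\nabla$ is its Bismut connection.

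The Levi-Civita connection $\check D=\check\nabla-\frac12\sum_iT_i$ preserves each $\mc M_i$. After shrinking $B$, the de Rham theorem gives a Riemannian product $B=B_1\times\dots\times B_r$ with simply-connected factors. A $\check\nabla$-parallel tensor on $\mc M_i$ is $\check D$-parallel along the other factors, so it is pulled back from $B_i$. Thus the product is Hermitian, and $B_i$ is a BTP manifold with torsion $T_i$, carrying the parallel tensors $R_i$ and $F_i$.

In the first case of Theorem \ref{thm:alg} $iii)$, the factor $B_i$ is K\"ahler and the components of $F_i$ are multiples of its K\"ahler form. In the second case, Proposition \ref{prop:rigid} shows that $B_i$ is locally a block and that $F_i$ is admissible. Since $g=\check g+|\theta|^2$ and $\dd\theta=F$, the manifold $M$ is locally a Hermitian abelian extension of $B$.
\end{proof}

\section{Complete manifolds}\label{sect:global}

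We now prove Theorems \ref{thm:A} and \ref{thm:C}, keeping the notation of the previous proof. When $M$ is simply-connected, the splitting \eqref{eq:TM} and the form $\theta$ are defined globally, and the type of the $i$-th block does not depend on the point.

\subsection{Bismut--Ambrose--Singer manifolds}

\begin{lemma}\label{lem:fib}
Let $\Psi:N\to N'$ be a Riemannian submersion, with $N$ complete and $N'$ simply-connected. Assume that a vector group $\mf e$ acts on $N$ isometrically and locally freely, and that $\ker\dd\Psi$ is the tangent distribution of the orbits. Then $\Psi$ is a principal $\mf e/\Lambda$-bundle for some discrete subgroup $\Lambda\subset\mf e$.
\end{lemma}

\begin{proof}
By Hermann's theorem \cite{He}, $\Psi$ is a fibre bundle, locally trivialised by the horizontal lifts of paths. Its fibres are connected because $\pi_1(N')=0$, so they are the orbits. Horizontal lifts commute with the action. Hence the trivialisations are equivariant, and all points have the same stabiliser $\Lambda$.
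\end{proof}

\begin{lemma}\label{lem:dev}
Let $B$ be a product of simply-connected Hermitian symmetric spaces and framed flag manifolds. Let $F$ be an admissible $\mf e$-valued form on $B$, with group of periods $\Gamma$. A complete, simply-connected manifold $P$ which is locally an abelian extension of $(B,F)$ exists if and only if $\Gamma$ is discrete. In that case, $P$ is the unique principal $\mf e/\Gamma$-bundle over $B$ with connection of curvature $F$.
\end{lemma}

\begin{proof}
Assume that $P$ exists. It is covered by open sets with Riemannian submersions to $B$, which are transversely holomorphic and pull $F$ back to $\dd\theta$. Two of them differ by a local holomorphic isometry of $B$ preserving $F$. This extends uniquely to a global one, since $B$ is complete, simply-connected and BAS, and $F$ is parallel. As $P$ is simply-connected, monodromy gives a global submersion $P\to B$. By Lemma \ref{lem:fib}, it is a principal $\mf e/\Lambda$-bundle, with connection $\theta$ and curvature $F$. The boundary map $H_2(B,\mathbb Z)=\pi_2(B)\to\pi_1(\mf e/\Lambda)=\Lambda$ is, up to sign, integration of $F$. It is onto because $\pi_1(P)=0$. Hence $\Gamma=\Lambda$.

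Conversely, if $\Gamma$ is discrete, then $\mf e/\Gamma$ is the product of a torus and a vector group. So there is a principal $\mf e/\Gamma$-bundle with a connection of curvature $F$. It is unique, because flat bundles over $B$ are trivial. Its total space is complete because $B$ is, and it is simply-connected because the boundary map is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The extensions in the statement are complete, simply-connected and BAS by Lemma \ref{lem:dev} and Propositions \ref{prop:framed} and \ref{prop:ext}.

Let $M$ be a complete, simply-connected BAS manifold. In the proof of Theorem \ref{thm:B} we now have $\bar R=R_p$. For horizontal $X$ and $Y$ we have $F(X,Y)=-[X,Y]_{\mf f}$, so \eqref{eq:extTR} gives
$$
\check R(X,Y)=-\ad[X,Y]_{\mf u}-\ad[X,Y]_{\mf f}\,.
$$
Thus the $i$-th factor of a local leaf space has the parallel curvature $R_i$. By Theorem \ref{thm:alg} $iii)$, it is either locally Hermitian symmetric or locally a framed flag manifold. Let $B$ be the product of the corresponding complete, simply-connected spaces. By parallel transport, $M$ is everywhere locally an extension of the same pair $(B,F)$. Lemma \ref{lem:dev} gives the global description.

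The isotropy group of $\Aut(M)$ at $p$ is connected, and it acts on $\mf m$ as $\ms A$. Moreover, invariant tensor fields are parallel \cite[Ch.~X, Proposition 2.7]{KN}. So the $\Aut(M)$-invariant vector fields are exactly the elements of $\mf f$, which are holomorphic and Killing. Hence the bundle is the canonical reduction, and $M=B$ if $M$ is reduced. Conversely, every product $B$ is reduced, because its connected isotropy group fixes no non-zero vector.
\end{proof}

\subsection{Manifolds with parallel Bismut torsion}

\begin{remark}\label{rem:elem}
Let $P$ be an elementary space with fibre $\mf e$. For the first two types of blocks the admissible forms span a line, so $\dim\mf e\leq1$. If $\mf e=0$, then $P$ is K\"ahler or, by Theorem \ref{thm:Al}, a compact twistor space. If $\dim\mf e=1$, then $\dd\theta$ is a non-zero constant multiple of the transverse K\"ahler or K\"ahler--Einstein form. In the first case $P$ is Sasaki up to scaling. In the second case it is locally the Konishi circle bundle over a twistor space, which becomes $3$-Sasaki after constant rescalings of $\mf e$, $\mc V$ and $\mc W$ \cite[Ch.~13]{BG}. For the third type, $P$ is given by Lemma \ref{lem:dev}, and it is homogeneous by the uniqueness statement there.
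\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The form $\dd x+\sum_i\theta_i$ is invariant and vanishes along the orbits, so it descends to the quotient. The quotient is then locally a Hermitian abelian extension of the product of the local leaf spaces of the $P_i$. By Proposition \ref{prop:ext}, it is BTP.

Conversely, let $M$ be a complete, simply-connected BTP manifold. By \eqref{eq:extTR}, the connection $\nabla'=\nabla-T_{\theta(\cdot)}$ is defined globally. It preserves $g$, $J$, $\theta$ and the splitting \eqref{eq:TM}. Let $\mf e_i\subset\mf f$ be the span of the values of $F_i$. By \eqref{eq:prime} and the product structure of the local leaf spaces, the following facts hold.
\begin{itemize}
\item[$a)$] Both $T'$ and $R'$ vanish on $\mf f\times TM$, and on $\mc M_i\times\mc M_j$ for $i\neq j$.
\item[$b)$] For $X,Y\in\mc M_i$, we have $T'(X,Y)\in\mc M_i+\mf e_i$, and $R'(X,Y)$ annihilates $\mc M_j$ for $j\neq i$.
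\end{itemize}
In particular, the $\nabla'$-parallel distribution $\mc M_i+\mf e_i$ is integrable. Let $P_i$ be the universal cover of its leaf through $p$, and let $\theta_i$ be the pull-back of $\theta$. Leaves of a foliation of a complete manifold are complete. Locally, $P_i$ is an abelian extension of $B_i$ with curvature $F_i$. So it is an elementary space with fibre $\mf e_i$. We shall construct a submersion $\Psi$ from $N\coloneqq\mf f\times P_1\times\dots\times P_r$ to $M$.

Let $\mc F\to M$ be the bundle of tuples $u=(u_1,\dots,u_r)$, where $u_i$ is a unitary isomorphism from $\mf m_i$ to the fibre of $\mc M_i$. We extend $u$ by the identity on $\mf f$, and denote by $u^0=(u^0_1,\dots,u^0_r)$ the identity frame at $p$. For $\xi\in\mf m$, let $\hat\xi$ be the vector field on $\mc F$ whose value at $u$ is the $\nabla'$-horizontal lift of $u(\xi)$. It is complete, since its integral curves project to curves of constant speed and the fibres of $\mc F$ are compact. Let $\mc X_i$ be the family consisting of the fields $\hat\xi$, for $\xi\in\mf m_i+\mf e_i$, and of the fundamental fields of $\ms U(\mf m_i)$. By $a)$ and the structure equations of $\nabla'$, the fields of $\mc X_i$ commute with those of $\mc X_j$ for $i\neq j$, and with $\hat x$ for every $x\in\mf f$.

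Let $\mc F_i\to P_i$ be the unitary frame bundle of $\mc M_i$. The family $\mc X_i$ is defined in the same way on $\mc F_i$, where it consists of complete fields and spans the tangent bundle. By $a)$ and $b)$, the bundles $\mc M_j$ with $j\neq i$ are flat over the simply-connected manifold $P_i$. Extending the frames $u^0_j$ by parallel transport, we obtain a map $\iota_i:\mc F_i\to\mc F$ which sends $u^0_i$ to $u^0$ and intertwines the fields of $\mc X_i$.

Every point of $\mc F_i$ has the form $\phi_i(u^0_i)$, where $\phi_i$ is a composition of flows of fields in $\mc X_i$. The same composition acts on $\mc F$. Writing $\exp\hat x$ for the time-one flow of $\hat x$, we define
$$
\widetilde\Psi:\mf f\times\mc F_1\times\dots\times\mc F_r\to\mc F\,,\qquad
\widetilde\Psi\big(x,\phi_1(u^0_1),\dots,\phi_r(u^0_r)\big)\coloneqq(\exp\hat x\circ\phi_1\circ\dots\circ\phi_r)(u^0)\,.
$$
The diffeomorphisms on the right commute, and $\phi_i(u^0)=\iota_i(\phi_i(u^0_i))$. So the right-hand side depends on $\phi_i$ only through the point $\phi_i(u^0_i)$, and $\widetilde\Psi$ is well defined. It is smooth, because the flows provide local coordinates on each $\mc F_i$, and it intertwines all the vector fields above. Hence it descends to a map $\Psi:N\to M$. By construction, $\dd\Psi$ maps $\ker\theta_i\subset TP_i$ unitarily onto $\mc M_i$, and
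$$
\Psi^*\theta=\dd x+\textstyle\sum_i\theta_i\,.
$$

It follows that $\Psi$ is a submersion, and that $\ker\dd\Psi$ is the tangent distribution of the orbits of the locally free action of $\mf e_1\times\dots\times\mf e_r$ in the statement. The metric $\Psi^*g+\sum_i|\theta_i|^2$ on $N$ is invariant under this action and makes $\Psi$ a Riemannian submersion. It is uniformly equivalent to the product metric, hence complete. By Lemma \ref{lem:fib}, the action is free and proper modulo its kernel, and $\Psi$ identifies $M$ with the quotient. The two properties of $\dd\Psi$ above show that the Hermitian structures agree.
\end{proof}

We close with a consequence in which the abelian fibres disappear.

\begin{corollary}
A compact, simply-connected BTP manifold with non-zero Euler characteristic is a Hermitian product of K\"ahler manifolds, twistor spaces of compact positive quaternionic K\"ahler manifolds, and flag manifolds with normal metrics.
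\end{corollary}

\begin{proof}
The non-zero elements of $\mf f$ are nowhere vanishing vector fields, so $\mf f=0$. By Theorem \ref{thm:C} and Remark \ref{rem:elem}, the manifold is a product of compact blocks. A framed flag manifold is compact only if $\mf k=0$.
\end{proof}

\end{document}
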